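\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{{\rm E}\,}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Second Order Asymptotics for the Almost Sure Lyapunov Exponent in the Parabolic Anderson Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma(\kappa)$ be the almost sure Lyapunov exponent of the equation
\[
u_t=\kappa\Delta u+\xi(t,x)u,\qquad t\ge0,\quad x\in\Z^d,
\]
where $\xi$ is Gaussian, white in time, and has an arbitrary nonconstant stationary covariance in space. It is known that $\gamma(\kappa)\sim c_0/L$ as $\kappa\to0$, where $L=\ln(1/\kappa)$. We find the next term. For independent Brownian potentials, in every dimension, $\gamma(\kappa)=c_0/(L-\gamma_E)+O(L^{-2-\delta})$, where $\gamma_E$ is Euler's constant and $\delta>0$. For a general covariance, $\gamma(\kappa)$ agrees to the same precision with a last passage constant in which each jump has an explicit cost.
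\end{abstract}

\section{Introduction}

Let $W(t,x)$ be a centered Gaussian field with $\E W(t,x)W(t',y)=\min(t,t')Q(x-y)$, and let $u$ solve
\begin{equation}\label{pam}
du(t,x)=\kappa\Delta u(t,x)\,dt+u(t,x)\circ dW(t,x),\qquad u(0,x)=\delta(x),
\end{equation}
where $\Delta u(x)=\sum_{|y-x|=1}(u(y)-u(x))$. Kingman's theorem gives the existence of the almost sure Lyapunov exponent (see \cite{CKM}):
\begin{equation}\label{lyap}
\gamma(\kappa)=\lim_{t\to\infty}\frac{\ln u(t,0)}t=\lim_{t\to\infty}\frac{\E\ln u(t,0)}t=\sup_{t>0}\frac{\E\ln u(t,0)}t .
\end{equation}
Throughout, $L=\ln(1/\kappa)$ is large. The works \cite{CM} and \cite{CVM} showed that $\gamma(\kappa)$ has order $1/L$. Carmona, Koralov and Molchanov \cite{CKM} proved that $\gamma(\kappa)\sim c_0/L$ for every nonconstant $Q$. For independent potentials this is also proved in \cite{CMS} and \cite{MRT}, and it is applied to path localization in \cite{CC}. To our knowledge, no further term has been obtained for this problem.

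More is known for two simpler models. On two sites, which corresponds to $d=1$ and $Q(x)=(-1)^x$, there is an exact formula in terms of Bessel functions (see \cite{CGG} and its references). It gives $\gamma(\kappa)=1/(L-\gamma_E)+O(\kappa)$, where $\gamma_E=0.5772\ldots$ is Euler's constant. Expansions of the form $C/(L+C')$ for the related products of $2\times2$ matrices are proved in \cite{GG} and \cite{CGGH}. For independent potentials on $\Z$ and a walk that jumps only to the right, the exact free energy of \cite{MO} leads to $1/(L-\gamma_E)$ plus a term of order $L^{-3}$. We show that the shift by $\gamma_E$ is a local effect, which needs neither a finite state space nor exact solvability.

Put $D(x)=Q(0)-Q(x)$. Since $2D(x-y)=\E(W(1,x)-W(1,y))^2$, the function $\sqrt D$ is subadditive, $H=\{D=0\}$ is a subgroup, and $W$ is a field on $G=\Z^d/H$. Let $S\subset G$ be the set of nonzero classes of the $2d$ unit vectors, and let $\nu_e$ be the number of unit vectors in the class $e$. (If $Q(x)<Q(0)$ for all $x\neq0$, then $G=\Z^d$ and $\nu_e=1$.) Define
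\[
s_e=\gamma_E+\ln\frac{\nu_e}{D(e)},\qquad e\in S .
\]
For $n\in\Z_+^S$, let $f(n)$ be the expected maximum of $\int_0^1dW(t,\omega(t))$ over the paths $\omega$ in $G$ that start at $0$ and make exactly $n_e$ steps $e$ for each $e\in S$. For $\ell\in(0,\infty)^S$ set
\[
\Gamma(\ell)=\sup_{n\neq0}\frac{f(n)^2}{4\,\ell\cdot n}
=\sup_{n,\ t>0}\frac{\sqrt t\,f(n)-\ell\cdot n}{t},\qquad c_0=\Gamma(\one),
\]
where $\one=(1,\dots,1)$. Thus $\Gamma(\ell)$ is the last passage constant when the step $e$ costs $\ell_e$. It is positive and finite by (\ref{f}) below.

\begin{theorem}\label{main}
Let $d\ge1$ and let $Q$ be any covariance that is not constant. There is $\delta>0$ such that
\begin{equation}\label{res}
\gamma(\kappa)=\Gamma(L\one-s)+O(L^{-2-\delta})\qquad\text{as }\kappa\to0 .
\end{equation}
In particular, if all the $s_e$ have the same value $\bar s$, then
\begin{equation}\label{iso}
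\gamma(\kappa)=\frac{c_0}{\ln(1/\kappa)-\bar s}+O(L^{-2-\delta}) .
\end{equation}
In all cases $\gamma(\kappa)=c_0L^{-1}+c_1L^{-2}+o(L^{-2})$, where
\[
c_1=\lim_{\varepsilon\downarrow0}\frac{\Gamma(\one-\varepsilon s)-c_0}{\varepsilon}\in[c_0\min_e s_e,\ c_0\max_e s_e].
\]
\end{theorem}

The last two statements follow from (\ref{res}), because $\Gamma$ is convex, nonincreasing in each variable, and homogeneous of degree $-1$. The constant $c_0$ is necessarily that of \cite{CKM}. Formula (\ref{iso}) applies whenever $d=1$, and whenever $Q$ is invariant under permutations of the coordinates. For independent standard Brownian motions, $\bar s=\gamma_E$ in every dimension. The exponent $\delta$ that we obtain is small. The one-sided model suggests that for independent potentials the true remainder is $O(L^{-3})$; we have not proved this.

As in \cite{CKM}, we compare the Feynman--Kac integral with the maximum of a Gaussian field indexed by paths, but now we evaluate their ratio. On a time block slightly longer than $L^2$, the maximizing path has well separated jumps and no close competitor. The integral then splits into one factor per jump, and each factor is nearly an independent functional of a Bessel process. A counting argument carries this over to long times.

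Section \ref{se2} contains the notations and the tools. Section \ref{se3} describes the maximizing path, and Section \ref{se4} compares the integral with the maximum. The lower and upper bounds in (\ref{res}) are proved in Sections \ref{se5} and \ref{se6}.

\section{Notations and Preliminary Considerations}\label{se2}

Constants $c,C$ depend only on $d$ and $Q$, unless stated otherwise. For $x\in G$, $|x|$ is the least number of steps from $S$ needed to reach $x$. A ball of radius $R$ has at most $(2R+1)^d$ points.

A \emph{path} $\omega$ on $I=[t_0,t_{m+1}]$ consists of sites $x_0,\dots,x_m\in G$ with $x_i-x_{i-1}\in S$, and of jump times $t_0\le t_1\le\dots\le t_{m+1}$. Its \emph{gaps} are the numbers $t_{i+1}-t_i$, $0\le i\le m$. Its \emph{type} $n\in\Z_+^S$ counts the steps of each kind, so that $|n|=\sum_e n_e=m$. The starting site and the type determine the final site. The energy of $\omega$ is
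\begin{equation}\label{X}
X(\omega)=\sum_{i=0}^m\big(W(t_{i+1},x_i)-W(t_i,x_i)\big)=\sum_{i=1}^mB_i(t_i)+W(t_{m+1},x_m)-W(t_0,x_0),
\end{equation}
where $B_i=W(\cdot,x_{i-1})-W(\cdot,x_i)$ is a Brownian motion of variance $\sigma_i^2=2D(x_i-x_{i-1})$. For the paths on $I$ of type $n$ that start at $x$, put
\[
M_I(x,n)=\max X,\qquad Z_I(x,n)=\sum_{x_1,\dots,x_m}\int e^{X}\,dt_1\dots dt_m .
\]
By scaling, $\E M_I(x,n)=\sqrt{|I|}\,f(n)$. We write
\[
\zeta_e=\gamma_E-\ln D(e),\qquad \ell'_e=L-\ln\nu_e,\qquad \ell=\ell'-\zeta=L\one-s .
\]
By the Feynman--Kac formula, the fundamental solution $q(t',x,t,y)$ of (\ref{pam}) is the sum of $e^{-2d\kappa(t-t')}\kappa^m\int e^Xdt_1\dots dt_m$ over the nearest neighbor sequences in $\Z^d$ from $x$ to $y$. The projection of the underlying walk to $G$ makes the step $e$ at rate $\kappa\nu_e$. Hence
\begin{equation}\label{FK}
u(t,0)\le\sum_yq(0,0,t,y)\le\sum_ne^{-\ell'\cdot n}Z_{[0,t]}(0,n).
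\end{equation}

We use three classical facts.

\medskip\noindent{\bf (A)} \emph{Gaussian concentration} \cite[Chapter 5]{BLM}. If $\Phi$ is the supremum of a bounded centered Gaussian process with variances at most $\sigma^2$, or the logarithm of an integral of its exponential, then
\[
\E e^{\lambda(\Phi-\E\Phi)}\le e^{\lambda^2\sigma^2/2},\qquad \Prob\{|\Phi-\E\Phi|>y\}\le2e^{-y^2/2\sigma^2}.
\]
For $M_I$ and $\ln Z_I$ we may take $\sigma^2=Q(0)|I|$.

\medskip\noindent{\bf (B)} \emph{Wedges} \cite{DB}. A planar Brownian motion started at distance $v$ from the vertex of a wedge of angle $\alpha$ stays in the wedge for time $R$ with probability at most $C_\alpha(v/\sqrt R)^{\pi/\alpha}$.

\medskip\noindent{\bf (C)} \emph{Decomposition at the maximum} (see \cite{AGP}). Let $\theta$ be the point where a standard Brownian motion $B$ attains its maximum on a compact interval. Given $\theta$, $B(\theta)$ and the values of $B$ at the endpoints, the processes $B(\theta)-B(\theta\pm t)$ are independent three-dimensional Bessel bridges started at $0$. Such a bridge is the modulus of a three-dimensional Brownian bridge from the origin to a fixed point.

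\medskip
The function $f$ satisfies
\begin{equation}\label{f}
f(n+n')^2\ge f(n)^2+f(n')^2,\qquad c|n|\le f(n)^2\le C|n| .
\end{equation}
Indeed, concatenation gives $f(n+n')\ge\sqrt p\,f(n)+\sqrt{1-p}\,f(n')$ for all $p\in[0,1]$, which implies the first inequality. The lower bound follows from it, since $f(n)>0$ when $|n|=1$. The upper bound is the entropy estimate of \cite[Section 2]{CKM}: the paths of type $n$ on $[0,1]$ have an $\varepsilon$-net of size $(C/\varepsilon^2)^{|n|}$ in the canonical metric, and Dudley's inequality applies.

The next lemma says that a nearly optimal path spreads its jumps evenly.

\begin{lemma}\label{even}
If $n=n^1+\dots+n^K$ and $K^{-1/2}\sum_kf(n^k)\ge f(n)-A$, then
\[
\sum_k\big(f(n^k)-K^{-1/2}f(n)\big)^2\le2Af(n).
\]
\end{lemma}
\begin{proof}
Expand the squares and use $\sum_kf(n^k)^2\le f(n)^2$.
\end{proof}

Let $\Omega_0$ be the event that
\[
|W(t,x)-W(t',x)|\le\sqrt{1+|t-t'|}\,\ln L\qquad\text{for all }t,t'\in[0,L^9],\ |x|\le2L^9 .
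\]
A union bound over sites and over intervals with integer endpoints gives $\Prob(\Omega_0^c)\le e^{-c\ln^2L}$. On $\Omega_0$ we have the crude bound
\begin{equation}\label{crude}
|\ln Z_I(x,n)-M_I(x,n)|\le C|n|\ln L
\end{equation}
for all $I\subset[0,L^9]$ with $|I|\ge1$ and all $|x|,|n|\le L^9$. In one direction we always have $Z_I\le(|S||I|)^{|n|}e^{M_I}$. For the other, contract the simplex of jump times by the factor $1/|I|$ towards a maximizer. The image has volume $1/|n|!$, and on it $X\ge M_I-C|n|\ln L$ by (\ref{X}).

The following fractional moment bound, of the kind used in \cite{CV}, reduces the problem to times that are polynomial in $L$.

\begin{lemma}\label{frac}
Let $\Phi_I(x,n)$ be either $M_I(x,n)-\ell\cdot n$ or $\ln Z_I(x,n)-\ell'\cdot n$. There is $C_1$ such that, for large $L$, all $t\in[L^8,L^9]$ and all integers $j\ge1$,
\[
\frac1{jt}\,\E\ln\sum_ne^{\Phi_{[0,jt]}(0,n)}\le\frac1t\max_{|n|\le C_1t/L^2}\E\Phi_{[0,t]}(0,n)+L^{-3}.
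\]
\end{lemma}
\begin{proof}
Write $\phi(n)=\E\Phi_{[0,t]}(0,n)$ and $\lambda=t^{-1/2}$. Split the paths according to their types in the $j$ consecutive intervals of length $t$. The inequality $(\sum z_i)^\lambda\le\sum z_i^\lambda$, Jensen's inequality, independence and (A) bound the left side by
\[
\frac1{\lambda t}\ln\sum_ne^{\lambda\phi(n)+Q(0)/2}.
\]
We have $\phi(n)\le C\sqrt{t|n|}+C|n|\ln L-L|n|$. This is at most $-|n|$ for $|n|>C_1t/L^2$, if $C_1$ is large. Also $\phi(0)=0$. So the sum is at most $Ct^{|S|}\exp(\lambda\max_{|n|\le C_1t/L^2}\phi(n))$, and it remains to note that $Ct^{-1/2}\ln t\le L^{-3}$.
\end{proof}

Euler's constant enters through the next lemma. The Laplace transform in its proof is classical, and we recall the computation.

\begin{lemma}\label{euler}
Let $\beta(t)$, $t\in\mathbb R$, be a two-sided Brownian motion in $\mathbb R^3$, and let $Y^\sigma=\int_{\mathbb R}e^{-\sigma|\beta(t)|}dt$. Then $Y^\sigma$ and $1/Y^\sigma$ are integrable, and $\E\ln Y^\sigma=\gamma_E+\ln(2/\sigma^2)$.
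\end{lemma}
\begin{proof}
By scaling we may take $\sigma=1$. For $r=|x|$ let
\[
\psi(r)=r\,\E\exp\Big(-\lambda\int_0^\infty e^{-|x+\beta(t)|}dt\Big).
\]
Then $\psi''=2\lambda e^{-r}\psi$, $\psi(0)=0$, and $\psi(r)\sim r$ at infinity. In terms of the modified Bessel functions, with $z_0=\sqrt{8\lambda}$ and $z=z_0e^{-r/2}$,
\[
\psi=2{\rm K}_0(z)-2{\rm I}_0(z){\rm K}_0(z_0)/{\rm I}_0(z_0).
\]
The Wronskian identity $({\rm K}_0/{\rm I}_0)'=-1/(z{\rm I}_0^2)$ gives $\psi'(0)=1/{\rm I}_0(z_0)$. Hence $\E e^{-\lambda Y^1}={\rm I}_0(\sqrt{8\lambda})^{-2}$, which implies the integrability. By the same identity, as $\varepsilon\to0$,
\[
\int_\varepsilon^\infty\E e^{-\lambda Y^1}\frac{d\lambda}\lambda=\frac{2{\rm K}_0(\sqrt{8\varepsilon})}{{\rm I}_0(\sqrt{8\varepsilon})}=-\ln(2\varepsilon)-2\gamma_E+o(1).
\]
Now use $\ln y=\int_0^\infty(e^{-\lambda}-e^{-\lambda y})\,d\lambda/\lambda$ and $\int_\varepsilon^\infty e^{-\lambda}d\lambda/\lambda=-\ln\varepsilon-\gamma_E+o(1)$.
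\end{proof}

We can now explain (\ref{res}) informally; the proofs do not rely on this paragraph. By (\ref{X}), each jump of the best path sits at a local maximum of $B_i$. By (C), integration over its time multiplies $e^{\max X}$ by a copy of $Y^{\sigma_i}$. For a step $e$, the logarithm of this factor has mean $\zeta_e$, so the cost of the step changes from $\ell'_e$ to $\ell'_e-\zeta_e=L-s_e$. Two things could spoil this: jumps might cluster, and the path might adapt itself to favorable values of the factors.

\section{Structure of the Maximizing Path}\label{se3}

In this section all paths start at $0$ and have a fixed type $n$, with $m=|n|\ge1$. The first lemma rules out clusters. Its proof is a counting argument of the kind used for cone points of Brownian motion \cite{Bu}. It is essential that the loss in $m$ is only polynomial.

\begin{lemma}\label{gaps}
There are $\eta>0$ and $C_0$ such that, for every $r\in(0,1)$, with probability at least $1-C_0m^{C_0}r^\eta$, every maximizer on $[0,1]$ has all its gaps at least $r$.
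\end{lemma}
\begin{proof}
Let $\Lambda=\ln(1/r)$. A small $\varepsilon>0$ will be fixed at the end, and the constants $c,C$ do not depend on it. We may assume that $r$ is small, in particular that $\varepsilon\Lambda\ge1$.

\emph{Step 1: short intervals contain few jumps.} Take $J$ with $m\le2^J<2m$, and let $A=\sqrt{\varepsilon\Lambda}$. Let $\Omega_1$ be the event that
\[
|M_I(x,n')-\sqrt{|I|}f(n')|\le A\sqrt{|I|}
\]
for all dyadic $I$ with $|I|\ge2^{-J}$ and all $|x|,|n'|\le m$. By (A), $\Prob(\Omega_1^c)\le Cm^Cr^{c\varepsilon}$.

Let $n_I$ be the type of the restriction of a maximizer to $I$, where a jump at a common endpoint is assigned to the left interval. Each restriction is itself a maximizer for its type. So on $\Omega_1$, Lemma \ref{even} applies to $I$ and its two halves, with $3A$ in place of $A$. For either half $I'$ it gives $f(n_{I'})\le2^{-1/2}f(n_I)+\sqrt{6Af(n_I)}$, and hence
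\[
\sqrt{f(n_{I'})}\le2^{-1/4}\sqrt{f(n_I)}+2\sqrt A .
\]
Iterating and using (\ref{f}), we get $|n_I|\le C(2^{-J}m+A^2)$ when $|I|=2^{-J}$. Thus on $\Omega_1$ a maximizer has at most $k=\lceil C\varepsilon\Lambda\rceil$ jumps in any interval of length $2/m$. For small $\varepsilon$ we have $k\le\Lambda$.

\emph{Step 2: the gain from moving two jumps.} Let $y_0,y_1,y_2$ be consecutive sites of a path. On an interval of length $R$, let $g$ be the largest energy of a path with the sites $y_0,y_1,y_2$, minus the energy of the path that stays at $y_2$. We claim that for some $\eta_1\in(0,1]$,
\begin{equation}\label{cone}
\Prob\{g\le v\}\le C(v/\sqrt R)^{1+\eta_1}.
\end{equation}
Let $U_j$ be the increment of $W(\cdot,y_j)-W(\cdot,y_2)$ from the left endpoint. Then
\[
g=\max_{t'\le t''}\big(U_0(t')+U_1(t'')-U_1(t')\big).
\]
If $y_0=y_2$, then $g\le v$ forces $\lfloor R/v^2\rfloor$ consecutive increments of $U_1$ over time $v^2$ to be at most $v$. This has probability at most $Ce^{-cR/v^2}$. If $y_0\ne y_2$, the variables $W(1,y_j)$ are three distinct points of a sphere in the Hilbert space of square integrable variables, so they are not collinear. Hence $(U_0,U_1)$ is a nondegenerate planar Brownian motion. The event $g\le v$ confines it to the region $\{U_0\le v,\ U_1\le v\}$, which in standard coordinates is a wedge of angle less than $\pi$. Up to translation there are finitely many triples, so (B) proves (\ref{cone}).

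\emph{Step 3: two jumps near a given time.} Let $r<R\le1/m$ and $t_*\in[R,1-R]$. We show that
\begin{multline}\label{two}
\Prob\big(\Omega_1\cap\{\text{some maximizer has two jumps in }[t_*-r,t_*+r]\}\big)\\
\le Cm^dr^{-\varepsilon'}(r/R)^{1+\eta_1},
\end{multline}
where $\varepsilon'\to0$ as $\varepsilon\to0$.

Put $V_j=[t_*-2^jr,t_*+2^jr]$ for $0\le j\le J'=\lfloor\log_2(R/r)\rfloor$. The \emph{record} of a maximizer lists the sites that it visits in $V_{J'}$. It also says, for each jump there, whether the jump lies in $V_0$, or else in which half of which shell $V_j\setminus V_{j-1}$. On $\Omega_1$ the number of possible records is at most
\[
Cm^d(|S|+1)^k\binom{k+2J'+1}k\le Cm^d(C\Lambda/k)^k .
\]

Fix a record with at least two jumps in $V_0$. The shells without jumps form $p\le k$ maximal runs $V_{j_l}\setminus V_{i_l}$, $l=1,\dots,p$, and $\sum_l(j_l-i_l)\ge J'-k$. The record determines the first three and the last three sites visited in $V_{i_l}$. Let $\xi_l$ be the sum of the oscillations of $W$ on $V_{i_l}$ at these six sites, divided by $\sqrt{2^{i_l}r}$. Then $\E\xi_l\le C$. The sum $\sum_l\xi_l$ is a supremum of centered Gaussian variables. Their variances are at most $Ck$, because the terms with indices $l,l'$ have covariance at most $C2^{-|i_l-i_{l'}|/2}$. By (A), for small $\varepsilon$,
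\[
\Prob\Big\{\sum_l\xi_l>\Lambda\Big\}\le2e^{-c\Lambda^2/k}\le r^2\le(r/R)^{1+\eta_1}.
\]
Outside this event, $\xi_l\le v_l$ for some positive integers $v_l$ with $\sum v_l\le2\Lambda$. Both the number of such vectors and the product $\prod v_l$ are at most $(C\Lambda/k)^k$.

Suppose that a maximizer has this record. Postpone its last two jumps in $V_{i_l}$ to the right half of the $l$-th run. The type is unchanged, and the energy collected in $V_{i_l}$ changes by at most $v_l\sqrt{2^{i_l}r}$. So the gain $g$ of Step 2 on that half run is at most $v_l\sqrt{2^{i_l}r}$. Advancing the first two jumps gives the time-reversed constraint on the left half. Each half has length at least $2^{j_l-1}r$. For a fixed record and a fixed vector $(v_l)$, these $2p$ constraints concern disjoint time intervals and are independent. By (\ref{cone}), they all hold with probability at most
\[
\prod_lCv_l^4\,2^{-(1+\eta_1)(j_l-i_l)}\le(C\Lambda/k)^{Ck}(r/R)^{1+\eta_1}.
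\]
Sum over the vectors and the records. Since $(C\Lambda/k)^{Ck}\le r^{-\varepsilon'}$ with $\varepsilon'=C\varepsilon\ln(C/\varepsilon)$, we obtain (\ref{two}).

\emph{Step 4: conclusion.} The argument of Step 3 also applies to a single jump in $[0,r]$, with $V_j=[0,2^jr]$ and $R=1/m$. We then postpone only the last jump in $V_{i_l}$, and replace (\ref{cone}) by the bound $Cv/\sqrt R$ given by the reflection principle. The same works at the endpoint $1$. Fix $\varepsilon$ so that $\varepsilon'\le\eta_1/4$. Then the probability that some maximizer jumps within distance $r$ of an endpoint is at most
\begin{equation}\label{ends}
Cm^C(r^{c\varepsilon}+r^{1/4}).
\end{equation}
Now let $R=r^{\eta_1/4}$. We may assume that $R\le1/m$, since otherwise the lemma is trivial. Use (\ref{ends}) with $2R$ in place of $r$ to exclude jumps within $2R$ of the endpoints. A gap shorter than $r$ then produces the event in (\ref{two}) for some $t_*\in r\Z\cap[R,1-R]$. The sum of (\ref{two}) over these $t_*$ is at most $Cm^dr^{\eta_1/4}$. Adding $\Prob(\Omega_1^c)$ completes the proof.
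\end{proof}

The second lemma rules out close competitors. It is a quantitative form of the standard proof that a Gaussian process has a unique maximizer \cite{KP}.

\begin{lemma}\label{ties}
Consider paths on $[0,T]$, and let $M=M_{[0,T]}(0,n)$, $0<h\le T$ and $v>0$. The following holds outside an event of probability at most $Cm^dTvh^{-3/2}$. If a maximizer $\omega^*$ has all gaps at least $4h$, then every path $\omega$ with $X(\omega)\ge M-v$ has the same sites as $\omega^*$, and $|t_i-t_i^*|<2h$ for all $i$.
\end{lemma}
\begin{proof}
Let $4D_0>0$ be the least of the numbers $D(e)$ and $D(e-e')$, where $e\ne e'$ are in $S$. Fix a cell $I=[jh,(j+1)h]\subset[0,T]$ and a site $y$ with $|y|\le m$. Let $M'$ be the supremum of $X$ over the paths that stay at $y$ inside $I$. Let $M''$ be the supremum over the paths with $\int_ID(\omega(t)-y)\,dt\ge D_0h$.

Let $\xi$ be the increment of $W(\cdot,y)$ over $I$, normalized to have variance $1$. Then
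\[
{\rm Cov}(X(\omega),\xi)=\frac1{\sqrt{hQ(0)}}\int_I\big(Q(0)-D(\omega(t)-y)\big)\,dt .
\]
If the part of $W$ orthogonal to $\xi$ is held fixed, $M'-M''$ therefore increases in $\xi$ at rate at least $c\sqrt h$. So $\Prob\{|M'-M''|\le v\}\le Cv/\sqrt h$. We exclude these events for all $I$ and $y$ for which both sets of paths are nonempty.

Let $X(\omega)\ge M-v$. If $\omega^*$ stays at $y$ inside a cell, then $M'=M$, and so $M''<M-v$. Hence $D(\omega(t)-y)<D_0$ on a subset of that cell of positive measure. Each of the disjoint windows $(t_i^*-2h,t_i^*+2h)$ contains one such cell on either side of $t_i^*$. Between two suitable times in the window, $\omega$ thus makes a displacement $z_i$ with $D(z_i-e_i)<4D_0$, where $e_i$ is the $i$-th step of $\omega^*$. In particular $z_i\ne0$, so $\omega$ jumps in each of the $m$ windows. As it has only $m$ jumps, it jumps exactly once in each. Then $z_i\in S$, and so $z_i=e_i$.
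\end{proof}

\section{Comparison of the Integral with the Maximum}\label{se4}

For a small $a>0$ put $N=L^a$ and $T=L^2N$. We first treat one block of length $T$. The appearance of Bessel processes around a maximizing path is familiar in last passage percolation; see, for example, \cite{DSV}. What we need in addition is that they are nearly independent of the choice of the path.

\begin{proposition}\label{block}
There is $b>0$ such that the following holds for every sufficiently small $a>0$ and every $C_2$. If $L$ is large and $|n|\le C_2N$, then
\[
\Prob\big\{|\ln Z_{[0,T]}(0,n)-M_{[0,T]}(0,n)-\zeta\cdot n|>N^{2/3}\big\}\le L^{-b}.
\]
\end{proposition}
\begin{proof}
Write $Z$, $M$ for the two quantities, and let $m=|n|\ge1$; the case $n=0$ is trivial. Assume that $a<1/20$. Constants may now depend on $a$ and $C_2$. Set
\[
h=L^{19/10},\quad v_1=L^{4/5},\qquad \tau=L^{3/2},\quad v_2=L^{1/5}.
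\]
Let $\Omega_2$ be the part of $\Omega_0$ on which every maximizer has all gaps at least $6h$, and the conclusion of Lemma \ref{ties} holds for both pairs $(h,v_1)$ and $(\tau,v_2)$. By the two lemmas and scaling,
\begin{equation}\label{om2}
\Prob(\Omega_2^c)\le CN^{C_0}L^{-\eta/10}+CN^{d+1}L^{-1/20}.
\end{equation}

\emph{Step 1: factorization.} A \emph{pattern} $\pi$ consists of a sequence of sites $x_0=0,x_1,\dots,x_m$ of type $n$, and of integers $j_1<\dots<j_m$ such that the intervals $I_i=[(j_i-2)h,(j_i+3)h]$ are disjoint and lie in $[0,T]$. A path \emph{fits} $\pi$ if it has these sites and $t_i\in I_i$ for all $i$. Let $\theta_i$ be the almost surely unique point where $B_i$ attains its maximum on $I_i$. Let $\omega_\pi$ be the path that fits $\pi$ and jumps at the times $\theta_i$.

Denote by ${\cal A}_\pi(v)$ the event that $\theta_i\in[j_ih,(j_i+1)h)$ for all $i$, and that $X(\omega)<X(\omega_\pi)-v$ for every $\omega$ that does not fit $\pi$. On ${\cal A}_\pi(0)$ the path $\omega_\pi$ is the unique maximizer, and it determines $\pi$. So, up to null sets, the events ${\cal A}_\pi(0)$ are disjoint. Moreover $\Omega_2\subset\bigcup_\pi{\cal A}_\pi(v_1)$.

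Put $\rho_i^\pm(t)=B_i(\theta_i)-B_i(\theta_i\pm t)$ for $0\le t\le4\tau$, and
\[
Y_i=\int_0^{2\tau}\big(e^{-\rho_i^+(t)}+e^{-\rho_i^-(t)}\big)\,dt .
\]
On $\Omega_2\cap{\cal A}_\pi(v_1)$, the paths with the sites of $\pi$ and with $|t_i-\theta_i|<2\tau$ for all $i$ contribute exactly $e^M\prod Y_i$ to $Z$, by (\ref{X}). All other paths contribute at most $(|S|T)^me^{M-v_2}$. Since $Y_i\ge L^{-C}$ on $\Omega_0$ and $m\ln L=o(v_2)$, we get
\begin{equation}\label{fact}
\Big|\ln Z-M-\sum_i\ln Y_i\Big|\le1\qquad\text{on }\Omega_2\cap{\cal A}_\pi(v_1).
\end{equation}

\emph{Step 2: resampling.} Fix $\pi$. On $I_i$, decompose the increments of $W(\cdot,y)$ as $c_{i,y}$ times those of $B_i$, plus a remainder independent of $B_i$. Here $|c_{i,y}|\le\sqrt{Q(0)}/\sigma_i\le C$. Let ${\cal F}_\pi$ be generated by these remainders, by the increments of $W$ outside $\bigcup I_i$, and by the following data for each $i$: the time $\theta_i$, and the values of $B_i$, measured from the left endpoint of $I_i$, at $\theta_i$ and on $I_i\setminus(\theta_i-4\tau,\theta_i+4\tau)$.

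Suppose that $\theta_i\in[j_ih,(j_i+1)h)$ for all $i$. By (C) and the Markov property, given ${\cal F}_\pi$ the processes $\rho_i^\pm/\sigma_i$ are independent Bessel bridges of length $4\tau$, with prescribed terminal values. If we replace them by conditionally independent copies, we obtain a sample $\widetilde W$ from the conditional law of $W$ given ${\cal F}_\pi$.

Assume that $W\in\Omega_0\cap{\cal A}_\pi(v_1)$. The old bridges are bounded by $C\sqrt\tau\ln L$. With conditional probability at least $1/2$, so are all the new ones, with a larger $C$. In that case $|\widetilde W-W|\le C\sqrt\tau\ln L$ everywhere, and by (\ref{X}) the energy of every path changes by at most $Cm\sqrt\tau\ln L<v_1/2$. The $\theta_i$ do not change, so $\widetilde W\in{\cal A}_\pi(0)$. Therefore, up to a null set, $\Omega_0\cap{\cal A}_\pi(v_1)$ is contained in the ${\cal F}_\pi$-measurable event
\begin{multline*}
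{\cal E}_\pi=\big\{\theta_i\in[j_ih,(j_i+1)h)\text{ and }\rho_i^\pm(4\tau)\le C\sqrt\tau\ln L\text{ for all }i\big\}\\
\cap\big\{\Prob({\cal A}_\pi(0)\mid{\cal F}_\pi)\ge1/2\big\}.
\end{multline*}
Since the ${\cal A}_\pi(0)$ are disjoint,
\begin{equation}\label{sum2}
\sum_\pi\Prob({\cal E}_\pi)\le2\sum_\pi\Prob({\cal A}_\pi(0))\le2 .
\end{equation}

\emph{Step 3: the factors.} We now work conditionally on ${\cal F}_\pi$, on the event ${\cal E}_\pi$. Each bridge can be written as $\rho(t)=\sigma|\beta(t)+tV|$. Here $\beta$ is a Brownian motion in $\mathbb R^3$, and $V=(w-\beta(4\tau))/4\tau$ with a fixed vector $w$, $|w|\le C\sqrt\tau\ln L$. So $\E|V|\le C\tau^{-1/2}\ln L$. For $t\le\tau^{1/5}$ we use
\[
|e^{-\rho(t)}-e^{-\sigma|\beta(t)|}|\le\sigma t|V| .
\]
For larger $t$ we use $\E e^{-\sigma|\beta(t)|}\le Ct^{-3/2}$ and, when $t\le2\tau$, $\E e^{-\rho(t)}\le Ct^{-3/2}$. Both follow from the bound on a three-dimensional Gaussian density. This couples the $Y_i$ with independent variables $Y_i'$, distributed as $Y^{\sigma_i}$, so that
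\[
\E|Y_i-Y_i'|\le C\tau^{-1/10}\ln L=CL^{-3/20}\ln L .
\]
By Markov's inequality and Lemma \ref{euler}, outside an event of probability $CmL^{-1/20}\ln L$ we have $|Y_i-Y_i'|\le L^{-1/10}$ and $Y_i'\ge L^{-1/20}$ for all $i$. Then $|\sum\ln Y_i-\sum\ln Y_i'|\le1$.

By Lemma \ref{euler}, the $\ln Y_i'$ have moments of all orders, and the sum of their means is $\zeta\cdot n$. The $p$-th central moment of their sum is at most $C_pm^{p/2}$. Taking $p=\lceil6/a\rceil$, we conclude that on ${\cal E}_\pi$
\[
\Prob\Big\{\Big|\sum_i\ln Y_i-\zeta\cdot n\Big|>N^{2/3}-1\ \Big|\ {\cal F}_\pi\Big\}\le CNL^{-1/20}\ln L+CL^{-1}.
\]
Together with (\ref{om2}), (\ref{fact}) and (\ref{sum2}), this proves the proposition with $b=\min(\eta/20,1/40)$.
\end{proof}

From now on we fix $a<1/20$ so small that Proposition \ref{block} holds and $N^{2d+|S|+2}\le L^b$. Put
\[
K=\lceil L^6\rceil,\qquad t=KT,\qquad \delta=a/3 .
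\]
Then $t\in[L^8,L^9]$, $t/L^2=KN$, and $KN^{2/3}=tL^{-2-\delta}$.

\begin{proposition}\label{long}
Let $C_1$ be the constant of Lemma \ref{frac}. For large $L$ and all $|n|\le C_1KN$,
\[
\big|\E\ln Z_{[0,t]}(0,n)-\sqrt t\,f(n)-\zeta\cdot n\big|\le CtL^{-2-\delta}.
\]
\end{proposition}
\begin{proof}
Write $Z$ and $M$ for $Z_{[0,t]}(0,n)$ and $M_{[0,t]}(0,n)$. By (A), each of $\ln Z$ and $M$ is within $C\sqrt t\le CK$ of its mean with probability at least $9/10$. So it suffices to show that, with probability tending to $1$ uniformly in $n$,
\begin{equation}\label{goal}
|\ln Z-M-\zeta\cdot n|\le CKN^{2/3}.
\end{equation}
We work on $\Omega_0$. We also assume that $|M_I(x,n')-\sqrt{|I|}f(n')|\le\sqrt{|I|}\ln L$ for all $|x|,|n'|\le t$, whenever $I$ is $[0,t]$ or one of the blocks $[(k-1)T,kT]$. By (A), this fails with probability at most $e^{-c\ln^2L}$.

An \emph{itinerary} is a decomposition $n=n^1+\dots+n^K$. It determines the site $x^k$ at which a path enters the $k$-th block. Let $M_k$ and $Z_k$ be the quantities $M_I(x^k,n^k)$ and $Z_I(x^k,n^k)$ for that block. There are at most $e^{CK\ln L}$ itineraries, so
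\begin{equation}\label{itin}
M=\max\sum_kM_k,\qquad 0\le\ln Z-\max\sum_k\ln Z_k\le CK\ln L ,
\end{equation}
where the maxima are over itineraries. By (\ref{crude}), both maxima are attained at itineraries with
\begin{equation}\label{near}
\sum_kM_k\ge M-CKN\ln L .
\end{equation}
It is therefore enough to show, for all itineraries that satisfy (\ref{near}), that
\begin{equation}\label{goal2}
\sum_k|\ln Z_k-M_k-\zeta\cdot n^k|\le CKN^{2/3}.
\end{equation}

\emph{Blocks with many jumps.} Since $N\ll\sqrt T$, inequality (\ref{near}) implies that $K^{-1/2}\sum f(n^k)\ge f(n)-3\sqrt K\ln L$. By Lemma \ref{even} and (\ref{f}),
\[
\sum_k\big(f(n^k)-K^{-1/2}f(n)\big)^2\le CK\sqrt N\ln L .
\]
Choose $C_2$ so that $|n^k|>C_2N$ implies $f(n^k)\ge2K^{-1/2}f(n)$. For such a block, the $k$-th term above is at least $c|n^k|$. These blocks thus contain at most $CK\sqrt N\ln L$ jumps in total. By (\ref{crude}), they contribute at most $CK\sqrt N\ln^2L$ to (\ref{goal2}).

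\emph{The other blocks.} Call a pair $(k,z)$ \emph{bad} if, for the $k$-th block $I$, some $x$ with $|x-z|\le N^2$ and some $n'$ with $|n'|\le C_2N$ satisfy
\[
|\ln Z_I(x,n')-M_I(x,n')-\zeta\cdot n'|>N^{2/3}.
\]
By Proposition \ref{block}, this has probability at most $CN^{2d+|S|}L^{-b}\le1/N$.

To an itinerary we attach centers $z_k$ as follows. Let $z_1=0$. Let $z_k=z_{k-1}$ if $|x^k-z_{k-1}|\le N^2$, and let $z_k=x^k$ otherwise. Each change of center takes more than $N^2$ jumps, so there are at most $C_1K/N$ changes. Each change is specified by one of $L^C$ pairs $(k,z)$. Hence there are at most $\exp(CKN^{-1}\ln L)$ possible sequences of centers.

For a fixed sequence, the events that $(k,z_k)$ is bad are independent. So the number ${\cal N}$ of bad pairs satisfies $\E e^{\cal N}\le e^{2K/N}$. By Markov's inequality and a union bound, with probability tending to $1$ every sequence has ${\cal N}\le C'KN^{-1}\ln L$, for a suitable constant $C'$. By (\ref{crude}), the blocks with $|n^k|\le C_2N$ and $(k,z_k)$ bad then contribute at most $CK\ln^2L$ to (\ref{goal2}). Each remaining block contributes at most $N^{2/3}$. This proves (\ref{goal2}), and (\ref{goal}) follows from (\ref{itin}).
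\end{proof}

\section{Proof of the Lower Bound}\label{se5}

We keep $t=KT$. The first task is to find a type that nearly attains $\Gamma(\ell)$ in time $t$. Take any $n'$ and $t'>0$, and let $i=\lfloor jt/t'\rfloor$. By (\ref{f}), $f(in')\ge\sqrt i\,f(n')$, so
\[
\E M_{[0,jt]}(0,in')-\ell\cdot in'\ge i\big(\sqrt{t'}f(n')-\ell\cdot n'\big).
\]
Divide by $jt$, apply Lemma \ref{frac} with $\Phi=M-\ell\cdot n$, and let $j\to\infty$. Then take the supremum over $n'$ and $t'$. We find a type $n$ with $|n|\le C_1t/L^2$ and
\begin{equation}\label{choice}
\sqrt t\,f(n)-\ell\cdot n\ge t\big(\Gamma(\ell)-L^{-3}\big).
\end{equation}

Every path of type $n$ in $G$ has $\prod_e\nu_e^{n_e}$ lifts to $\Z^d$ that start at $0$ and make no steps in $H$. All of them have the same energy. Since addition is commutative, the number of lifts that end at a given point depends only on $n$. There are at most $(2|n|+1)^d$ possible endpoints. Hence for some nonrandom $y\in\Z^d$,
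\[
q(0,0,t,y)\ge e^{-2d\kappa t}(2|n|+1)^{-d}e^{-\ell'\cdot n}Z_{[0,t]}(0,n).
\]
We have $u(2t,0)\ge q(0,0,t,y)\,q(t,y,2t,0)$, and by time reversal the two factors have the same law. By (\ref{lyap}) and Proposition \ref{long},
\[
\gamma(\kappa)\ge\frac{\E\ln q(0,0,t,y)}t\ge\frac{\sqrt t\,f(n)+\zeta\cdot n-\ell'\cdot n}t-CL^{-2-\delta}.
\]
Since $\ell'-\zeta=\ell$, inequality (\ref{choice}) gives $\gamma(\kappa)\ge\Gamma(\ell)-CL^{-2-\delta}$.

\section{Proof of the Upper Bound}\label{se6}

Use (\ref{FK}) at time $jt$, apply Lemma \ref{frac} with $\Phi=\ln Z-\ell'\cdot n$, and let $j\to\infty$. By (\ref{lyap}),
\[
\gamma(\kappa)\le\max_{|n|\le C_1t/L^2}\frac{\E\ln Z_{[0,t]}(0,n)-\ell'\cdot n}t+L^{-3}.
\]
Proposition \ref{long} and the definition of $\Gamma$ now give
\[
\gamma(\kappa)\le\sup_n\frac{\sqrt t\,f(n)-\ell\cdot n}t+CL^{-2-\delta}\le\Gamma(\ell)+CL^{-2-\delta}.
\]
As $\ell=L\one-s$, Theorem \ref{main} is proved.

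\begin{thebibliography}{99}

\bibitem{AGP} S. Asmussen, P. Glynn, J. Pitman, Discretization error in simulation of one-dimensional reflecting Brownian motion, Ann. Appl. Probab. 5 (1995).

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Bu} K. Burdzy, Brownian paths and cones, Ann. Probab. 13 (1985).

\bibitem{CKM} R. Carmona, L. Koralov, S. Molchanov, Asymptotics for the almost sure Lyapunov exponent for the solution of the parabolic Anderson problem, arXiv:math/0206134.

\bibitem{CM} R. Carmona, S. Molchanov, Parabolic Anderson problem and intermittency, Mem. Amer. Math. Soc. 108 (1994), no. 518.

\bibitem{CVM} R. Carmona, F. Viens, S. Molchanov, Sharp upper bound on the almost-sure exponential behavior of a stochastic parabolic partial differential equation, Random Oper. Stochastic Equations 4 (1996).

\bibitem{CGGH} O. Collin, G. Giacomin, R. Greenblatt, Y. Hu, On the Lyapunov exponent for the random field Ising transfer matrix, in the critical case, arXiv:2501.08797.

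\bibitem{CC} F. Comets, M. Cranston, Overlaps and pathwise localization in the Anderson polymer model, arXiv:1107.2011.

\bibitem{CGG} F. Comets, G. Giacomin, R. Greenblatt, Continuum limit of random matrix products in statistical mechanics of disordered systems, arXiv:1712.09373.

\bibitem{CV} F. Comets, V. Vargas, Majorizing multiplicative cascades for directed polymers in random media, ALEA 2 (2006).

\bibitem{CMS} M. Cranston, T. Mountford, T. Shiga, Lyapunov exponents for the parabolic Anderson model, Acta Math. Univ. Comenian. 71 (2002).

\bibitem{DSV} D. Dauvergne, S. Sarkar, B. Vir\'ag, Three-halves variation of geodesics in the directed landscape, arXiv:2010.12994.

\bibitem{DB} R. D. DeBlassie, Exit times from cones in $\mathbb R^n$ of Brownian motion, Probab. Theory Related Fields 74 (1987).

\bibitem{GG} G. Giacomin, R. Greenblatt, Lyapunov exponent for products of random Ising transfer matrices: the balanced disorder case, arXiv:2105.00018.

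\bibitem{KP} J. Kim, D. Pollard, Cube root asymptotics, Ann. Statist. 18 (1990).

\bibitem{MRT} D. M\'arquez-Carreras, C. Rovira, S. Tindel, A model of continuous time polymer on the lattice, arXiv:0802.3296.

\bibitem{MO} J. Moriarty, N. O'Connell, On the free energy of a directed polymer in a Brownian environment, arXiv:math/0606296.

\end{thebibliography}

\end{document}
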